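\documentclass[12pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand\vev[1]{\langle #1\rangle}
\newcommand\ket[1]{| #1\rangle}
\newcommand\bra[1]{\langle #1|}
\newcommand\nord[1]{{:}\,d\Gamma(#1)\,{:}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CX}{{\cal X}}
\newcommand{\CN}{{\cal N}}
\newcommand{\HS}{{\rm HS}}

\begin{document}
\title{Code subspaces for LLM geometries of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct code subspaces at finite $N$ around every smooth LLM geometry with a bounded droplet, including geometries with folds, disconnected pieces and holes in any position. This extends the construction of Berenstein and Miller for concentric rings. Each boundary curve carries a chiral boson, and we prove that single traces act linearly in these bosons up to an error of order $E/N$, where $E$ is the level of the excitation. The relative error is therefore small for $E\ll N^2$, whereas the earlier cutoff was $E\lesssim N$, and no encoding can go beyond the scale $N^2$. We further determine exactly which part of the effective theory is generated by the operators $\Tr Z^\ell$ and their adjoints. It is the whole theory if and only if the droplet has no holes. Otherwise it is a tensor factor of finite entropy, for which we give a geometric lower bound. Finally, we show that one state independent operator reproduces the linearized LLM metric function in all of these code subspaces.
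\end{abstract}

\maketitle

\section{Introduction}

In gauge/gravity duality \cite{Maldacena,GKP,Witten}, one boundary Hilbert space has to accommodate effective field theories on many different spacetimes. Almheiri, Dong and Harlow \cite{ADH} explained how to think about this. Each effective theory lives in a code subspace, and the relation between bulk fields and boundary operators is only required to hold there. To test this picture on a given background, one needs to exhibit the encoding, bound its error, and find out what can be decoded with a given set of boundary operators.

The LLM geometries \cite{LLM} are a natural place to do so. They are labeled by black droplets in a white plane, and their duals, the half-BPS states of ${\cal N}=4$ SYM, are states of $N$ free fermions \cite{CJR,Toy}. Building on \cite{Koch,BMtop,BMsup}, Berenstein and Miller \cite{BM} constructed code subspaces for droplets made of concentric rings. Their reference state is a Young diagram with few corners, and the nearby states have a small diagram, of side at most of order $\sqrt N$, at each corner. On these states they found that the traces $t_\ell=\Tr Z^\ell$ act as
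\begin{equation}
t_\ell\simeq\sum_i\left(r_i^\ell\, b^\dagger_{i,\ell}-\tilde r_i^\ell\, c_{i,\ell}\right),\label{eq:BM}
\end{equation}
with one family of oscillators for each edge (radius $r_i$) and each anti-edge (radius $\tilde r_i$). From this they computed uncertainties and entropies (see also \cite{LinZeng}), and argued that the extrapolate dictionary, by which they mean the $t_\ell$ and $t_\ell^\dagger$, does not reach past the outermost anti-edge. The method needs rotational symmetry. Geometries with folds were treated in \cite{BMsup} only in an approximation, and their derivation from first principles was left open in \cite{BM}. In this paper we solve that problem for all smooth droplets.

Some parts of the answer are anticipated in the literature. Supergravity gives a chiral boson on each boundary curve \cite{Grant,MaozRychkov}. Complex matrix models provide operators dual to droplets of very general shape, together with their correlators with probes \cite{Vazquez,AHKM}. In the equivalent quantum Hall problem, the edge theory of a disk \cite{Stone} has been extended to anisotropic traps by WKB methods \cite{Oblak}. The closest rigorous work is that of Deleporte and Lambert \cite{DL}. They proved a central limit theorem, with an $o(1)$ error, for the ground state of free fermions in one potential well or in several generic wells. Their droplets have no holes. We borrow their strategy of conjugating to the harmonic oscillator, where observables become approximately Toeplitz matrices. A code subspace requires more than a limit theorem in one state. What we add is an operator identity with a quantitative error, valid on a space of excited states of dimension exponential in $N$ and for any topology.

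In section \ref{sec:eff} we describe the effective field theory that is to be encoded. In section \ref{sec:edge} we compute how traces act on fermion orbitals that follow a single curve, keeping track of the wavelength of the trace. In section \ref{sec:code} we assemble the curves into a reference state and an encoding map $V$. The code subspace has one Young diagram for each curve, and these diagrams may have sides of order $N$.

Section \ref{sec:dict} contains the main result, equations \eqref{eq:main} and \eqref{eq:smooth}. The fluctuation of any single trace acts on the code subspace as a linear field, up to an error of order $(E+1)/N$, where $E$ is the number of boxes in the diagrams. In section \ref{sec:cutoff} we show that this error is attained. We also find that for wave numbers $\Lambda\lesssim\sqrt E$ the expansion parameter is $\Lambda\sqrt E/N$. The cutoff of \cite{BM}, $\Lambda\sim\sqrt N$ and $E\sim N$, is one corner of the allowed region.

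In section \ref{sec:ent} we turn to decoding. The extrapolate dictionary generates one chiral boson for each curve that is not enclosed by another curve, and every enclosed curve supplies a boson that commutes with it. The entanglement between these two sets vanishes exactly when the droplet has no holes. It is bounded below by a determinant that depends only on the droplet, equation \eqref{eq:entropy}. Finally, in section \ref{sec:metric} we return to the question of a globally defined metric operator.

\section{Effective field theory on the edges}\label{sec:eff}

In this section we fix the bulk theory. Let $D\subset\mathbb C$ be a compact region of area $\pi$, bounded by finitely many disjoint smooth simple closed curves. We parametrize each curve counterclockwise as $\gamma_a(\theta)$, with $\theta\in\mathbb R/2\pi\mathbb Z$ and $\gamma_a'\neq0$. It bounds a closed topological disk $D_a$, whose area we call $\pi r_a^2$. We set $\epsilon_a=+1$ if the black side is inside (an edge) and $\epsilon_a=-1$ otherwise (an anti-edge). Away from the curves,
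\begin{equation}
1_D=\sum_a\epsilon_a1_{D_a}.\label{eq:indicator}
\end{equation}
The quantized fluxes are integers $N_a=Nr_a^2+O(1)$ with $\sum_a\epsilon_aN_a=N$. We always take $N$ sufficiently large. Constants $C$ may depend on the curves and on the bound for $|N_a-Nr_a^2|$, but not on $N$.

The effective Hilbert space is the Fock space $\CF$ of oscillators $b_{a,k}$, $k\geq1$, with
\begin{equation}
[b_{a,k},b^\dagger_{a',k'}]=k\,\delta_{aa'}\delta_{kk'},\qquad E=\sum_{a,k}b^\dagger_{a,k}b_{a,k}.
\end{equation}
We call $E$ the level. For a function $f$ on the plane, let $\hat f_a(k)=\int f(\gamma_a(\theta))e^{-ik\theta}d\theta/2\pi$, and define
\begin{equation}
\Phi(f)=\sum_a\sum_{k\geq1}\left(\hat f_a(\epsilon_ak)\,b^\dagger_{a,k}+\hat f_a(-\epsilon_ak)\,b_{a,k}\right).\label{eq:Phi}
\end{equation}
This field represents the linear change of $\frac N\pi\int_Df$ when the boundary of $D$ is displaced. Its commutator is
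\begin{equation}
[\Phi(f),\Phi(g)]=\frac1{2\pi i}\sum_a\epsilon_a\oint_{\gamma_a}f\,dg,
\end{equation}
as in the quantization of supergravity \cite{Grant,MaozRychkov}. The commutator does not depend on the parametrization of the curves, but the vacuum does. This is an instance of the Bogoliubov ambiguity pointed out in \cite{BM}, and our results hold for every choice. For concentric circles, $\Phi(z^\ell)$ is the right side of \eqref{eq:BM}, with $c=-b$ on the anti-edges.

We will use the standard fermionic description of $\CF$ \cite{KacRaina}. To each curve we assign a copy of $\ell^2(\mathbb Z+\frac12)$, with basis $e_n=e^{in\theta}$ and with $\hat ne_n=ne_n$. Let $F$ project on $n<0$. The vacuum fills the range of a projector $P_0$, which equals $F$ on edges and $1-F$ on anti-edges. The space $\CF$ is the sector with equal numbers of particles and holes on each curve.

For a one-particle operator $A$, we write $d\Gamma(A)$ for its sum over fermions, and colons for normal ordering relative to the filled states. Then
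\begin{equation}
\Phi(f)=\nord{M_f},
\end{equation}
where $M_f$ multiplies by $f\circ\gamma_a$ on the $a$-th copy. The positions of the particles and holes on a curve are the Frobenius coordinates of a Young diagram. The level is the sum of $|n|$ over all particles and holes, and equals the total number of boxes. Since $d$ pairs on one curve need at least $d^2$ boxes, the total number of pairs $\CN$ satisfies
\begin{equation}
\CN\leq C\sqrt E.\label{eq:pairs}
\end{equation}

\section{The action of traces near one curve}\label{sec:edge}

We now go to the gauge theory. The half-BPS Hilbert space is that of $N$ fermions in oscillator levels $\ket j$, $j\geq0$ \cite{CJR,Toy}. On one fermion, let $\hat z\ket j=\sqrt{(j+1)/N}\,\ket{j+1}$. With the normalization of \cite{BM}, we have $t_\ell=d\Gamma(\hat z^\ell)$. The other single traces are obtained by Weyl quantization,
\begin{equation}
\CO_f=d\Gamma(\Op(f)),\qquad \Op(f_\xi)=e^{i(\bar\xi\hat z+\xi\hat z^\dagger)}\quad\text{for}\quad f_\xi(z)=e^{i(\bar\xi z+\xi\bar z)},
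\end{equation}
so that $t_\ell=\CO_{z^\ell}$. By a symbol we mean a smooth function $f$, independent of $N$, such that $f$ and all its derivatives grow at most like one fixed power of $|z|$. We write $A\approx B$ if $\|A-B\|=O(N^{-p})$ for every $p$.

For each curve there is a compactly supported Hamiltonian diffeomorphism $\kappa_a$ of the plane with $\kappa_a(r_ae^{i\theta})=\gamma_a(\theta)$. To see this, join the circle to $\gamma_a$ by a smooth family of embedded curves, and rescale them so that the enclosed area is constant. The velocity of the family then has no net flux through the curve. We can therefore define a Hamiltonian on the curve by integrating the normal velocity, fix its normal derivative from the tangential velocity, and extend it with compact support. Let $U_a$ be the unitary evolution generated by the Weyl quantization of this Hamiltonian.

We need two standard facts about any such pair $(\kappa,U)$, including the identity. They follow from the Weyl calculus, Egorov's theorem and the functional calculus (\cite{Zworski}, chapters 4, 11 and 14).
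\begin{enumerate}
\item If $f$ is a Schwartz function or $f=z$, then $U^\dagger\Op(f)U=\Op(f\circ\kappa+N^{-1}\rho_N)$, with $\rho_N$ bounded in the Schwartz space. Bounded sets of Schwartz functions give uniformly bounded operators.
\item Let $Q$ project on the span of the $U\ket j$ with $j_1\leq j<j_2$. Suppose that $j_i/N\to s_i$ with $s_1<s_2$, and that $j_1=0$ if $s_1=0$. Put $K=\kappa(\{s_1\leq|z|^2\leq s_2\})$. Then $\Op(f)Q\approx0$ for every symbol that vanishes near $K$, and $\Op(f)(1-Q)\approx0$ for every symbol supported in the interior of $K$. For any symbol, $N^{-1}\tr(\Op(f)Q)\to\pi^{-1}\int_Kf$.
\end{enumerate}

Fix a curve. We compare the gauge theory with the effective theory through the isometry
\begin{equation}
\iota_a:\ U_a\ket{N_a+n-\tfrac12}\mapsto e_n,\qquad n>-N_a.
\end{equation}
Call a matrix on $\ell^2(\mathbb Z+\frac12)$ {\em small} if, for every $p$, its $(m,n)$ entry is bounded by
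\begin{equation}
C_p\,\frac{|n|}N\,(1+|m-n|)^{-p}.\label{eq:small}
\end{equation}
The adjoint of a small matrix is small, because $|m|\leq2|n|(1+|m-n|)$. We will repeatedly use the Schur test: a matrix whose entries are bounded by a summable function of $m-n$ has norm at most the sum of that function.

Let $A=\iota_a\hat z\iota_a^\dagger$, and regard $\gamma_a(\theta)$ as a multiplication operator. Suppose for the moment that $A-\gamma_a$ is small. Define
\begin{equation}
X=\bar\xi A+\xi A^\dagger,\qquad Y=\bar\xi\gamma_a+\xi\bar\gamma_a,\qquad\Lambda=1+|\xi|,\qquad h=|\hat n|+\Lambda .
\end{equation}
The operator $e^{iX}$ is $\Op(f_\xi)$ in the new basis, extended by the identity to $n<-N_a$, and $e^{iY}$ is the $a$-th block of $M_{f_\xi}$. Their difference is
\begin{equation}
\Delta_a=e^{iX}-e^{iY}=i\int_0^1e^{i(1-s)X}(X-Y)e^{isY}ds.\label{eq:duhamel}
\end{equation}
The Schur test gives $\|(X-Y)v\|\leq C\Lambda N^{-1}\|\hat nv\|$. Also $\hat ne^{isY}=e^{isY}(\hat n+s\,\partial_\theta Y)$, with $|\partial_\theta Y|\leq C\Lambda$. Hence, uniformly in $\xi$,
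\begin{equation}
\|\Delta_ah^{-1}\|\leq C\Lambda/N.\label{eq:column}
\end{equation}

We now show that $A-\gamma_a$ is indeed small, starting with the round circle, $U_a=1$ and $\gamma_a=r_ae^{i\theta}$. There is then only one nonzero diagonal. Its entries are $\sqrt{(N_a+n+1/2)/N}-r_a$ for $n>-N_a$, and $-r_a$ otherwise. Both are $O(|n|/N)$, so \eqref{eq:column} holds for the circle.

Still for the circle, write a Schwartz function $g$ as a Fourier integral of the $f_\xi$, and let $g^\circ(\theta)=g(r_ae^{i\theta})$. Integrating \eqref{eq:column} over $\xi$ gives
\begin{equation}
\|(\iota_a\Op(g)\iota_a^\dagger-g^\circ)e_n\|\leq C_g|n|/N,\label{eq:round}
\end{equation}
where $C_g$ is controlled by finitely many Schwartz seminorms. (The extension by the identity adds $g(0)e_n$ for $n<-N_a$, which obeys the same bound.) Weyl quantization commutes with rotations. Multiplying the $(m,n)$ entry of the matrix in \eqref{eq:round} by $(m-n)^p$ is therefore the same as replacing $g$ by $(-i\partial_\theta)^pg$. It follows that this matrix is small, uniformly on bounded sets of $g$.

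For a general curve, fact 1 says that $U_a^\dagger\hat zU_a=\hat z+\Op(g)$, with $g=\kappa_a-z+N^{-1}\rho_N$ bounded in the Schwartz space. By the previous two paragraphs, $A$ differs by a small matrix from $r_ae^{i\theta}+g^\circ=\gamma_a+N^{-1}\rho_N^\circ$. The last term is itself small. This proves \eqref{eq:column} for every curve.

We need one more estimate, for the part of $\Delta_a$ that moves a fermion across the Fermi level. Assume $\Lambda\leq N$. Fix $n_0<0$, and let $q$ be the diagonal weight $q_n=1+|n-n_0|/\Lambda$. We claim that, for $0\leq s\leq1$ and uniformly in $n_0$,
\begin{equation}
\|q^3e^{isY}e_{n_0}\|\leq C,\qquad\|q^2(X-Y)q^{-3}\|\leq\frac{C\Lambda(|n_0|+\Lambda)}N,\qquad\|q^2e^{isX}q^{-2}\|\leq C.\label{eq:three}
\end{equation}
The first bound holds because the $p$-th derivative of $e^{isY}$ is $O(\Lambda^p)$. The second follows from \eqref{eq:small} and the Schur test, since $q_m/q_n\leq1+|m-n|$ and $|n|\leq(|n_0|+\Lambda)q_n$.

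For the third, note that $X_{mn}$ vanishes unless $n>-N_a$, and that $1+|n|/N\leq Cq_n$ in that range. Thus
\begin{equation}
|X_{mn}|\leq\frac{C_p\,\Lambda\,q_n}{(1+|m-n|)^{p}},\qquad\left|\frac{q_m^2}{q_n^2}-1\right|\leq\frac{2(1+|m-n|)^2}{\Lambda q_n},
\end{equation}
and the Schur test gives $\|q^2Xq^{-2}-X\|\leq C$. Since $X$ is self-adjoint, Gr\"onwall's inequality proves the third bound. Questions of domain are avoided by first replacing $q$ with $\min(q,q_{\max})$, which only brings the ratios $q_m/q_n$ closer to one, and then sending $q_{\max}\to\infty$.

Insert \eqref{eq:three} into \eqref{eq:duhamel}. Since $q_n\geq(|n_0|+\Lambda)/\Lambda$ for $n>0$, we get
\begin{equation}
\|(1-F)\Delta_ae_{n_0}\|\leq\frac{C\Lambda^3}{N(|n_0|+\Lambda)}.
\end{equation}
We square this and sum over $n_0<0$. The block $F\Delta_a(1-F)$ is the adjoint of the same expression at $-\xi$. In the Hilbert--Schmidt norm, the result is
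\begin{equation}
\|[\Delta_a,F]\|_\HS\leq C\Lambda^{5/2}/N\qquad(\Lambda\leq N).\label{eq:HS}
\end{equation}

\section{Defining the code subspaces for general configurations}\label{sec:code}

A general droplet cannot be mapped to concentric rings by a diffeomorphism, so no single $U_a$ will produce the reference state. We quantize \eqref{eq:indicator} term by term instead. Let
\begin{equation}
F_a=\iota_a^\dagger F\iota_a,\qquad P'=\sum_a\epsilon_aF_a .
\end{equation}
The projector $F_a$ has rank $N_a$, and fact 2 applies to it with $K=D_a$.

Two distinct disks are either disjoint or nested. If $D_a$ and $D_b$ are disjoint, take a real symbol $f$ equal to one near $D_a$ and to zero near $D_b$. Then $F_aF_b\approx F_a\Op(f)F_b\approx0$. If $D_a\subset D_b$, take $f$ equal to one near $D_a$ and supported inside $D_b$. Then $F_a(1-F_b)\approx F_a\Op(f)(1-F_b)\approx0$. So the $F_a$ multiply like the linearly independent functions $1_{D_a}$, and \eqref{eq:indicator} implies $P'^2\approx P'$.

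Let $P$ be the spectral projector of $P'$ for the eigenvalues above $1/2$. Then $P\approx P'$. Both have rank $O(N)$, so their traces differ by $o(1)$. Since $\tr P'=N$, the rank of $P$ is exactly $N$. The reference state $\ket\Omega$ is the Slater determinant that fills the range of $P$. By fact 2, it describes the droplet we started from:
\begin{equation}
\frac1N\vev{\CO_f}_\Omega\to\frac1\pi\int_Df.\label{eq:onept}
\end{equation}

Next we construct the orbitals that can be excited. Choose a constant $0<c<\min_ar_a^2$ such that the collars $\kappa_a(\{|\,|z|^2-r_a^2|\leq c\})$ are disjoint, and put $w=\lfloor cN\rfloor$. Let $\Pi$ project on $|n|<w$ in each copy of $\ell^2(\mathbb Z+\frac12)$, and let $J_0$ act as $\iota_a^\dagger\Pi$ on the $a$-th copy. Fact 2 applies to the range of this block, with $K$ the $a$-th collar. The argument above then gives $J_0^\dagger J_0\approx\Pi$.

The same argument shows that, for $b\neq a$, the projector $F_b$ acts on this range approximately as one if $\gamma_b$ encloses $\gamma_a$, and as zero otherwise. The sum of the $\epsilon_b$ over the enclosing curves is the value of $1_D$ just outside $\gamma_a$, which is $(1-\epsilon_a)/2$. As $P_0=(1-\epsilon_a)/2+\epsilon_aF$ on the $a$-th copy, we conclude that $PJ_0\approx J_0P_0$.

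Both relations can be made exact. Set
\begin{equation}
J_1=PJ_0P_0+(1-P)J_0(1-P_0),\qquad J=J_1(J_1^\dagger J_1)^{-1/2},
\end{equation}
with the inverse taken on the range of $\Pi$. The operator $J_1^\dagger J_1$ commutes with $P_0$, so
\begin{equation}
J\approx J_0,\qquad J^\dagger J=\Pi,\qquad PJ=JP_0.\label{eq:J}
\end{equation}
Both $P$ and $J$ are sums of terms in which $F_a$ or $J_0$ is multiplied on the right by a uniformly bounded operator. Therefore
\begin{equation}
\Op(f)P\approx0,\qquad\Op(f)J\approx0\label{eq:far}
\end{equation}
for any symbol that vanishes on a sufficiently large disk, even if it grows at infinity. This also justifies \eqref{eq:onept} for unbounded symbols.

The encoding $V$ is the second quantization of $J$. It sends the vacuum of $\CF$ to $\ket\Omega$, and a particle or hole in $e_n$ to a particle or hole in $Je_n$. By \eqref{eq:J}, it is an exact isometry on the states whose Young diagrams all fit in a $w\times w$ square, and it annihilates the other diagrams. Its range is our code subspace. A diagram that does not fit has more than $w$ boxes, so
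\begin{equation}
\|(1-V^\dagger V)\psi\|\leq\|E\psi\|/w.\label{eq:leak}
\end{equation}
For concentric rings we can take all $U_a=1$. We then recover the states of \cite{BM}, with corner diagrams of side $cN$ in place of $\sqrt N$.

\section{Traces on the code subspace}\label{sec:dict}

We can now compare the fluctuation $\delta\CO_f=\CO_f-\vev{\CO_f}_\Omega$ with the field $\Phi(f)$. The passage from one fermion to many uses an inequality proved in appendix \ref{sec:app}. Suppose that a positive operator $h$ commutes with the projector $P$ on the filled states, and that
\begin{equation}
\|\Delta h^{-1}\|\leq\alpha,\qquad\|\Delta^\dagger h^{-1}\|\leq\alpha,\qquad\|[\Delta,P]\|_\HS\leq\beta.\label{eq:hyp}
\end{equation}
Then, with $H$ the sum of $h$ over all particles and holes,
\begin{equation}
\|\nord\Delta\,\psi\|\leq2\alpha\|H\psi\|+2\beta\|(\CN+1)^{1/2}\psi\|.\label{eq:manybody}
\end{equation}

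Take first a plane wave with $\Lambda\leq N$, and abbreviate $W=\Op(f_\xi)$ and $M=M_{f_\xi}$. Both are unitary, so the relations $\approx$ below are uniform in $\xi$. By \eqref{eq:J}, we have $\nord{JMJ^\dagger}\,V=V\,\nord{\Pi M\Pi}$. This gives the exact identity
\begin{equation}
\delta\CO_{f_\xi}V-V\Phi(f_\xi)=\nord\Delta\,V-V\,\nord{\Delta'},\label{eq:split}
\end{equation}
where $\Delta=W-JMJ^\dagger$ and $\Delta'=M-\Pi M\Pi$. We will check \eqref{eq:hyp} for both operators, with $\alpha=C\Lambda/N$ and $\beta=C\Lambda^{5/2}/N$. The conditions on the adjoints follow by sending $\xi\to-\xi$.

Write $\Delta'=(1-\Pi)M+\Pi M(1-\Pi)$. Since $\|(1-\Pi)v\|\leq\|\hat nv\|/w$ and $\|\hat nMv\|\leq C\|hv\|$, we get $\|\Delta'h^{-1}\|\leq C/N$. The commutator $[\Delta',P_0]$ only has entries $(m,n)$ of opposite signs with $|m-n|>w$, and there are $|k|$ pairs of opposite signs with $m-n=k$. Thus, for $f=f_\xi$,
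\begin{equation}
\|[\Delta',P_0]\|_\HS^2\leq\sum_a\sum_{|k|>w}|k|\,|\hat f_a(k)|^2\leq\frac1{w^2}\sum_{a,k}|k|^3|\hat f_a(k)|^2\leq\frac{C\Lambda^3}{N^2}.\label{eq:HS2}
\end{equation}

For $\Delta$ we use the weight $JhJ^\dagger+N(1-JJ^\dagger)$. The complement of the range of $J$ contributes at most $2/N$ to $\alpha$. On the $a$-th copy,
\begin{equation}
\Delta J\approx\iota_a^\dagger\left(\Delta_a+(1-\Pi)M\right)\Pi,
\end{equation}
which is controlled by \eqref{eq:column} and the previous paragraph. For the commutator, we use $P\approx\sum_a\epsilon_aF_a$ to obtain
\begin{equation}
[\Delta,P]=[W,P]-J[M,P_0]J^\dagger\approx\sum_a\epsilon_a\,\iota_a^\dagger[\Delta_a+\Delta'_a,F]\iota_a,
\end{equation}
where $\Delta_a'$ is the $a$-th block of $\Delta'$. The operators on both sides have rank $O(N)$, so the approximation also holds in the Hilbert--Schmidt norm. Equations \eqref{eq:HS} and \eqref{eq:HS2} then give the required $\beta$.

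In both terms of \eqref{eq:split}, $H$ acts on $\psi$ as $E+2\Lambda\CN$. We apply \eqref{eq:manybody} and \eqref{eq:pairs}, and use $\Lambda^2E^{1/2}\leq\Lambda E+\Lambda^{5/2}E^{1/4}$. This yields our main result. {\em For every droplet as in section \ref{sec:eff} there is a constant $C$ such that, for all large $N$, all $\xi\in\mathbb C$ and all $\psi\in\CF$ with $\|E\psi\|<\infty$,}
\begin{equation}
\left\|\left(\delta\CO_{f_\xi}V-V\Phi(f_\xi)\right)\psi\right\|\leq\frac CN\left(\Lambda\,\|(E+1)\psi\|+\Lambda^{5/2}\,\|(E+1)^{1/4}\psi\|\right).\label{eq:main}
\end{equation}
The remaining range $\Lambda>N$ holds because each term on the left is then separately bounded by the right side. Indeed $\|\delta\CO_{f_\xi}\|\leq2N$, and \eqref{eq:manybody} applies to $M$ itself with $\alpha=1/\Lambda$ and $\beta=C\sqrt\Lambda$.

Any symbol is the sum of a compactly supported function and a symbol to which \eqref{eq:far} applies. The second part does not contribute to $\Phi$. It acts negligibly on the code subspace, because every fermion lies in the span of the ranges of $P$ and $J$. For the first part we integrate \eqref{eq:main} against its Fourier transform. Thus, for every symbol, and in particular for $f=z^\ell$,
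\begin{equation}
\left\|\left(\delta\CO_fV-V\Phi(f)\right)\psi\right\|\leq\frac{C_f}N\,\|(E+1)\psi\|.\label{eq:smooth}
\end{equation}
This is the extension of \eqref{eq:BM} to an arbitrary droplet.

If $f$ is real and compactly supported, we can exponentiate. We integrate the $s$ derivative of $e^{i(1-s)\delta\CO_f}Ve^{is\Phi(f)}\psi$, and use that $e^{is\Phi(f)}$ only shifts the oscillators, so that it increases $\|(E+1)\psi\|$ by at most a bounded factor. The result is
\begin{equation}
\left\|\left(e^{i\delta\CO_f}V-Ve^{i\Phi(f)}\right)\psi\right\|\leq\frac{C_f}N\,\|(E+1)\psi\|.\label{eq:weyl}
\end{equation}
The same holds for any fixed product of such unitaries.

\section{Cutoff physics for general droplets}\label{sec:cutoff}

We now read off the cutoffs. On states of level at most $E_0$, and for $\Lambda^2\leq E_0$, the error in \eqref{eq:main} is at most $C\Lambda E_0/N$. The oscillators with $k\lesssim\Lambda$ have norm of order $\sqrt{E_0}$ on these states. The error is small in comparison when
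\begin{equation}
\Lambda\sqrt{E_0}\ll N.\label{eq:cutoff}
\end{equation}
For $\Lambda=\varepsilon\sqrt N$ and $E_0=\varepsilon^2N$, which are the scales chosen in \cite{BM}, the relative error is $O(\varepsilon^2)$. At fixed wavelength, the relative error tends to zero for all $E_0=o(N^2)$, and the absolute error does so for $E_0=o(N)$.

The larger range contains finite classical deformations of the droplet, which did not fit in the code subspaces of \cite{BM}. Take a real symbol $g$ and the coherent state $\psi_s=e^{is\Phi(g)}\ket0$, for which $\|(E+1)\psi_s\|\leq C(1+s^2)$. This state is the filled sea transformed by the multiplication operator $u=e^{isg}$. Its expected number of particles and holes with $|n|>w$ is at most $\sum_a\sum_{|k|>w}|k||\hat u_a(k)|^2$. If $|s\,\partial_\theta(g\circ\gamma_a)|\leq w/2$, repeated integration by parts gives $|\hat u_a(k)|\leq C_p|k|^{-p}$ for $|k|>w$. So $\psi_s$ is encoded with a loss smaller than any power of $1/N$, for $|s|$ up to a constant times $N$. In the encoded state,
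\begin{equation}
\vev{\delta\CO_f}=is\,[\Phi(f),\Phi(g)]+O\!\left((1+s^2)/N\right).
\end{equation}
The edges are displaced by an amount of order $s/N$, and for $|s|\geq1$ this is also the relative error.

No other encoding can extend the linear dictionary to $E\gg N^2$. For compactly supported $f$ we have $\|\CO_f\|\leq C_fN$ on the whole half-BPS Hilbert space. If $f$ is not constant on some curve, we can choose $g$ so that the expectation value of $\Phi(f)$ in $\psi_s$ grows linearly in $s$. These two facts are incompatible once $|s|\gg N$.

The error in \eqref{eq:smooth} is also attained by our encoding, for every droplet. Choose a compactly supported $f$ such that $f\circ\kappa_a=\epsilon_a(|z|^2-r_a^2)$ near the annulus that defines the $a$-th collar, for each $a$. It vanishes on the curves, so $\Phi(f)=0$. We have $\Op(|z|^2)\ket j=N^{-1}(j+\frac12)\ket j$. By facts 1 and 2, the expectation value of $\Op(f)$ in the orbital $Je_n$ of the $a$-th curve is then $\epsilon_an/N+O(1/N)$. Summing over the particles and holes of any encoded set of Young diagrams gives
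\begin{equation}
\vev{\delta\CO_f}=\frac EN+O\left(\frac{\sqrt E}N\right).
\end{equation}

\section{Uncertainty, entropy and holes}\label{sec:ent}

We now ask what the extrapolate dictionary can decode. From \eqref{eq:smooth} and \eqref{eq:leak},
\begin{equation}
\vev{\delta\CO_u^\dagger\,\delta\CO_v}_\Omega=\tfrac12\left(G(u,v)+\sigma(u,v)\right)+O(1/N).\label{eq:twopt}
\end{equation}
Here $G(u,v)=\sum_{a,k}|k|\,\overline{\hat u_a(k)}\,\hat v_a(k)$, and $\sigma(u,v)=[\Phi(u)^\dagger,\Phi(v)]=\sum_a\epsilon_a\sigma_a(u,v)$. By Stokes' theorem,
\begin{equation}
\sigma_a(u,v)=\sum_kk\,\overline{\hat u_a(k)}\,\hat v_a(k)=\frac1\pi\int_{D_a}\left(\overline{\partial u}\,\partial v-\overline{\bar\partial u}\,\bar\partial v\right).\label{eq:stokes}
\end{equation}
In particular, $\vev{[t_\ell^\dagger,t_k]}_\Omega\to\frac{\ell k}\pi\int_D\bar z^{\ell-1}z^{k-1}$. These moments determine $D$, so the two point functions of the $t_\ell$ determine the topology of any droplet.

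The uncertainties also count edges directly. Suppose that the origin is not on a curve, let $\vartheta=\arg z$, and take $u=e^{i\ell\vartheta}$ near the curves. The probability distribution that gives weight $|\hat u_a(k)|^2$ to the point $k/\ell$ has $p$-th moment $\int(\partial_\theta\vartheta)^pd\theta/2\pi+O(1/\ell)$. It therefore converges, with all its moments, to the distribution of the bounded function $\partial_\theta\vartheta$ on $\gamma_a$. Hence
\begin{equation}
\lim_{\ell\to\infty}\lim_{N\to\infty}\frac1\ell\vev{\delta\CO_u^\dagger\,\delta\CO_u}_\Omega=\sum_a\int\max(\epsilon_a\partial_\theta\vartheta,0)\,\frac{d\theta}{2\pi}.
\end{equation}
The right side is the number of times an outgoing ray passes from black to white, averaged over its direction. Such an average edge number was obtained approximately for folded geometries in \cite{BMsup}.

Let us now find the algebra generated by all the $t_\ell$ and $t_\ell^\dagger$ in the effective theory. Let $\CK$ be the Hilbert space of complex functions on the curves, modulo a constant on each curve, with inner product $G$. Then $\sigma(u,v)=G(u,\Theta v)$, where $\Theta$ multiplies $\hat v_a(k)$ by $\epsilon_a\operatorname{sgn}k$. Let $\CX\subset\CK$ be the closed span of the $z^\ell$ and $\bar z^\ell$. The algebra ${\cal A}$ of the extrapolate dictionary is the von Neumann algebra generated by the $e^{i\Phi(u)}$ with $u\in\CX$ real.

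Call a curve {\em outer} if no other curve encloses it, and {\em inner} otherwise, so that $\CK=\CK_{\rm out}\oplus\CK_{\rm in}$. There are inner curves exactly when $D$ has a hole. Let $\widehat D$ be the union of the interiors of the outer curves. An element of $\CK_{\rm out}$ has a harmonic extension $\varphi+\bar\chi$ to $\widehat D$, with $\varphi$ and $\chi$ holomorphic. By the Sobolev trace theorem, its norm is equivalent to the norm of $(\varphi',\chi')$ in the Bergman space $A^2(\widehat D)$ of square integrable holomorphic functions. Restricting the extension to the inner curves defines an operator $T:\CK_{\rm out}\to\CK_{\rm in}$. It maps boundedly into $C^p$ for every $p$, so its singular values decay faster than any power.

Every harmonic polynomial lies in the graph of $T$. Conversely, polynomials are dense in $A^2(\widehat D)$. This holds on each component by Carleman's theorem for Jordan domains. Runge's theorem then combines the components, since the complement of the closure of $\widehat D$ is connected (see \cite{Gaier} for both theorems). Therefore
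\begin{equation}
\CX=\{(u,Tu):u\in\CK_{\rm out}\}.\label{eq:graph}
\end{equation}
If there are no holes, $\CX=\CK$. The extrapolate dictionary then reconstructs every edge separately, however folded the droplet is and however many pieces it has.

To describe the general case we use the standard mode decomposition of Gaussian states \cite{BoteroReznik,HacklBianchi}, and check that it converges. Let $\Pi_\CX$ project on $\CX$, and let $\Theta_\CX$ be the restriction of $\Pi_\CX\Theta$ to $\CX$. For $u=\varphi+\bar\chi$, equation \eqref{eq:stokes} gives
\begin{equation}
\sigma(u,u)=\frac1\pi\int_D\left(|\varphi'|^2-|\chi'|^2\right).\label{eq:sigmaX}
\end{equation}
The droplet contains a collar inside each outer curve. By the mean value property and the maximum principle, $\int_D|\varphi'|^2$ is thus comparable to $\int_{\widehat D}|\varphi'|^2$. It follows that $\Theta_\CX$ has a bounded inverse.

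By \eqref{eq:graph}, $\Pi_\CX$ differs from the projector on $\CK_{\rm out}$ by an operator with rapidly decaying singular values. The latter projector commutes with $\Theta$. Hence $1-\Theta_\CX^2=\Pi_\CX\Theta(1-\Pi_\CX)\Theta\Pi_\CX$ has rapidly decaying eigenvalues. Complex conjugation reverses the sign of $\Theta_\CX$, so $\CX$ has an orthogonal basis $u_j,\bar u_j$ with
\begin{equation}
\Theta_\CX u_j=\frac{u_j}{1+2\bar n_j},\qquad\sigma(u_j,u_j)=1,
\end{equation}
where the $\bar n_j\geq0$, listed in decreasing order when nonzero, decay faster than any power.

The $a_j^\dagger=\Phi(u_j)$ are canonical oscillators that generate ${\cal A}$. The vectors $(1+\Theta)u_j/2$ and $(1+\Theta)\bar u_j/2$ are all mutually orthogonal, with squared norms $1+\bar n_j$ and $\bar n_j$. Thus
\begin{equation}
a_j^\dagger=\sqrt{1+\bar n_j}\,B_j^\dagger+\sqrt{\bar n_j}\,\tilde B_j,
\end{equation}
where the $B_j$ and $\tilde B_j$ are independent normalized oscillators that annihilate the vacuum. Since $\sum_j\bar n_j<\infty$, the product of these two-mode squeezings is a unitary operator on $\CF$. We conclude that
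\begin{equation}
\CF=\CF_{\rm ext}\otimes\CF_{\rm hid},\label{eq:factor}
\end{equation}
with ${\cal A}$ the algebra of all bounded operators on $\CF_{\rm ext}$. The vacuum reduces to a product of thermal states on this factor, with finite entropy
\begin{equation}
S=\sum_j\left[(1+\bar n_j)\log(1+\bar n_j)-\bar n_j\log\bar n_j\right].
\end{equation}

The second factor is explicit as well. By \eqref{eq:graph}, a field $\Phi(v)$ commutes with ${\cal A}$ if and only if
\begin{equation}
v_{\rm out}=-\Theta T^\dagger\Theta\,v_{\rm in}.
\end{equation}
So each mode of each inner curve has a unique dressing on the outer curves that hides it. These modes and $\CX$ together span $\CK$, because $\Theta_\CX$ is invertible. At finite $N$, consider any fixed sequence of unitaries generated by Hermitian linear combinations of the $t_\ell$ and $t_\ell^\dagger$, with the symbols cut off far from the droplet. By \eqref{eq:weyl}, it acts on an encoded state as a unitary on $\CF_{\rm ext}$ alone, up to $O(1/N)$. This makes precise the protection of the interior that was proposed for rings in \cite{BM}, where it was compared with the entanglement shadow of \cite{Shadows}.

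The $\bar n_j$ depend on the parametrization of the curves. We now bound them by quantities that do not. Give $A^2(\widehat D)$ the inner product of $L^2(D)$, and define a positive operator $R$ on it by
\begin{equation}
\int_D\bar\phi\,R\phi=\sum_{\epsilon_a=-1}\int_{D_a}|\phi|^2.\label{eq:R}
\end{equation}
Its trace is a sum of integrals of the reproducing kernel over compact subsets of $\widehat D$, so it is finite. Call its eigenvalues $\eta_1\geq\eta_2\geq\dots$. The trial function $\phi=1$ gives $\eta_1\geq\sum_{\epsilon_a=-1}r_a^2$.

Consider the form $\sigma_+=\sum_a\sigma_a$, in which the anti-edges are counted with a plus sign, and write $\sigma_+(u,v)=G(u,\Theta_+v)$ on $\CX$. The Fourier expression in \eqref{eq:stokes} shows that $-1\leq\Theta_+\leq1$. The integral expression, together with \eqref{eq:sigmaX}, shows that $\Theta_+=\Theta_\CX L$, where $L$ acts as $1+2R$ on $\varphi'$ and on $\chi'$. Therefore
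\begin{equation}
\Theta_+^2=(\Theta_\CX L\Theta_\CX^{-1})\,\Theta_\CX^2\,L .
\end{equation}
Each of the three factors differs from the identity by a trace class operator, so we may take Fredholm determinants:
\begin{equation}
1\geq\det\Theta_+^2=(\det L)^2\det\Theta_\CX^2=\prod_j(1+2\eta_j)^4\prod_j(1+2\bar n_j)^{-4}.
\end{equation}
The second R\'enyi entropy is $S_2=\sum_j\log(1+2\bar n_j)$, and it is at most $S$. {\em For every droplet and every parametrization of its curves, we thus have}
\begin{equation}
\infty>S\geq S_2\geq\log\det(1+2R)\geq\log\Big(1+2\sum_{\epsilon_a=-1}r_a^2\Big).\label{eq:entropy}
\end{equation}
Together with \eqref{eq:graph}, this shows that $S=0$ if and only if the droplet has no holes. The entropy of the full extrapolate dictionary therefore vanishes for a collection of separate disks, even though that geometry has a nontrivial topology.

The bound on $S_2$ is sharp. For uniformly parametrized concentric rings, the $z^\ell$ diagonalize all the forms above, and
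\begin{equation}
\bar n_\ell=\eta_\ell=\frac{\sum_{\epsilon_a=-1}r_a^{2\ell}}{\sum_a\epsilon_ar_a^{2\ell}}.
\end{equation}
These are the occupation numbers of \cite{BM}, which we now see minimize $S_2$ over all parametrizations. The $\eta_j$ are also invariant under conformal maps of $\widehat D$, because $\int|\varphi'|^2$ is. For example, a M\"obius map takes a disk with an off-center circular hole to an annulus with some ratio of radii $\rho<1$. For that droplet $\eta_\ell=\rho^{2\ell}/(1-\rho^{2\ell})$.

\section{A metric operator common to the code subspaces}\label{sec:metric}

The LLM metric is determined by the function \cite{LLM}
\begin{equation}
\zeta_D(x,y)=\frac12-\frac1\pi\int_Dg_{x,y},\qquad g_{x,y}(z)=\frac{y^2}{(|z-x|^2+y^2)^2},
\end{equation}
with $x\in\mathbb C$ and $y>0$. As proposed in \cite{QG}, we can promote the droplet density to an operator, and set $\hat\zeta(x,y)=\frac12-N^{-1}\CO_{g_{x,y}}$. This definition makes no reference to a background. By \eqref{eq:onept}, $\vev{\hat\zeta}_\Omega\to\zeta_D$. By \eqref{eq:smooth}, at fixed $(x,y)$ and in the code subspace of any droplet,
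\begin{equation}
\hat\zeta\,V\psi=V\left(\vev{\hat\zeta}_\Omega-\frac1N\Phi(g_{x,y})\right)\psi+O\left(\frac{\|(E+1)\psi\|}{N^2}\right).
\end{equation}
So a single linear operator gives both the background and its quantized linear perturbation, whatever the number of edges.

This is consistent because different droplets have nearly orthogonal code subspaces. Let $\Psi$ and $\Psi'$ be normalized code states of level at most $E_0$ for two droplets $D\neq D'$. Choose a real compactly supported $f$ with $\int_Df\neq\int_{D'}f$. The expectation values $\mu$ and $\mu'$ of $\CO_f$ in the two reference states differ by an amount of order $N$. Equation \eqref{eq:smooth}, together with $E\leq CN^2$ on the code subspace, gives $\|(\CO_f-\mu)\Psi\|\leq C\sqrt{E_0+1}$, and similarly for $\Psi'$. Evaluating $\bra\Psi\CO_f\ket{\Psi'}$ in both ways, we find
\begin{equation}
|\vev{\Psi|\Psi'}|\leq C_{D,D'}\,\frac{\sqrt{E_0+1}}N.
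\end{equation}

There is no conflict with the obstruction found in \cite{BM}. The states considered there, which belong to several code subspaces at once, involve a ring whose width goes to zero with $N$. Our estimate shows that this kind of overlap does not occur between distinct fixed smooth droplets at levels $E_0\ll N^2$.

\section{Conclusion}

In this paper we constructed a finite $N$ code subspace around an arbitrary smooth LLM droplet, and proved that single traces act on it as the linear fields of supergravity. The error bound contains the cutoff known for concentric rings. At long wavelengths it extends that cutoff from level $N$ to level $N^2$, which is the largest possible scale. We also found that the reach of the extrapolate dictionary is set by harmonic extension from the outer curves, so that holes hide degrees of freedom, while folds and disconnected pieces do not.

The results have some limits. The droplet is fixed as $N$ grows, and the constants are not uniform when two curves approach each other or when a curve develops a cusp, as in \cite{Critical}. The dependence on wavelength in \eqref{eq:main} is for plane waves, and we have not tracked the constant in \eqref{eq:smooth} for $t_\ell$ with $\ell$ growing with $N$. The entropy $S$ is defined in the effective theory, to which the finite $N$ correlators converge by \eqref{eq:weyl}. Our reference states are the Slater determinants of section \ref{sec:code}, and it would be useful to compare them with the matrix model states of \cite{Vazquez,AHKM}.

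Two further questions remain. One is whether the von Neumann entropy is bounded below by the thermal entropy of the $\eta_j$, as $S_2$ is by its R\'enyi version. The other is how the factorization \eqref{eq:factor} changes once we include excitations that preserve less supersymmetry.

\appendix

\section{A bound on fermion bilinears}\label{sec:app}

Estimates like \eqref{eq:manybody} are standard in second quantization, and we give the proof for completeness. We split $\Delta$ into four blocks using $P$. In terms of particles and holes, $\nord\Delta$ is then a one-body operator on the particles, plus a one-body operator on the holes, plus a term that destroys a pair and a term that creates one.

Let $A=(1-P)\Delta(1-P)$. We have $\|Ah^{-1}\|\leq\alpha$ and $\|h^{-1}A\|\leq\alpha$, so the three lines theorem gives $\|h^{-1/2}Ah^{-1/2}\|\leq\alpha$. Write $A_i$ and $h_i$ for the operators acting on the $i$-th particle. Then $\|A_i\psi\|^2\leq\alpha^2\vev{\psi|h_i^2|\psi}$. For $i\neq j$ the operators act on different tensor factors, and
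\begin{equation}
|\vev{A_i\psi|A_j\psi}|\leq\alpha^2\|h_i^{1/2}h_j^{1/2}\psi\|^2=\alpha^2\vev{\psi|h_ih_j|\psi}.
\end{equation}
Summing over $i$ and $j$ gives $\|\sum_iA_i\psi\|\leq\alpha\|H\psi\|$. The holes are acted on by minus the transpose of $P\Delta P$, which obeys the same bound.

For the term that destroys a pair, use the singular value decomposition of $P\Delta(1-P)$ to write it as $\sum_k\lambda_kd_kc_k$. Here the $c_k$ and $d_k$ annihilate particles and holes in orthonormal orbitals, and $\sum_k\lambda_k^2\leq\beta^2$. Since $\|d_k\|\leq1$,
\begin{equation}
\Big\|\sum_k\lambda_kd_kc_k\psi\Big\|\leq\sum_k\lambda_k\|c_k\psi\|\leq\beta\,\|\CN^{1/2}\psi\|.
\end{equation}
The term that creates a pair is the adjoint of an operator of this form and raises $\CN$ by one, so it is bounded by $\beta\|(\CN+1)^{1/2}\psi\|$. Adding the four terms proves \eqref{eq:manybody}.

\end{document}
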